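\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{problem}{Open Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{{\mathbb F_q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}

\title{Regular fat linear sets of large weight and maximum rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smaldore, Zanella and Zullo constructed regular fat linear sets of rank $ki$ in $\PG(k-1,q^n)$ whose fat points form the subgeometry $\PG(k-1,q)$, for weights $i$ not exceeding a proper divisor of $n$. We enlarge the range of both the weight and the rank. By means of new Sidon spaces we reach $i=2n/5$ when $5\mid n$ and $q$ is odd, and $i=an/(4a-1)$ when $4a-1$ divides $n$ and $a\le q+1$. For $k$ above a bound depending only on $n$, we prove that the ranks which occur are exactly the integers from $ki$ to $kn/2$. We also show that, with no condition on the fat points, the rank can reach $kn/2+n$ for some $k$ if and only if there is a cyclic $q$-Steiner system $S_q(2,i,n)$.
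\end{abstract}

\noindent\textbf{Keywords:} Linear set, Sidon space, Rank-metric code, $q$-Steiner system

\noindent\textbf{MSC Classification:} 51E20, 11T06, 11T71, 94B05

\section{Introduction}

A linear set of $\PG(k-1,q^n)$ consists of the points spanned by the nonzero vectors of an $\Fq$-subspace $U$ of $\F_{q^n}^k$. Its rank is $\dim U$, and the weight of a point is the dimension of its intersection with $U$. Blokhuis and Lavrauw \cite{BL} proved that the rank is at most $kn/2$ if all points of the set have weight one. Smaldore, Zanella and Zullo \cite{SZZ} studied the next case, that of \emph{$(r,i)$-regular fat} linear sets. Here $r$ points, called \emph{fat}, have weight $i\ge2$ and the others have weight one. Such sets give rank-metric codes with three weights.

The main result of \cite{SZZ} (Theorems 3.2 and 3.9) concerns $n=\ell t$, with $\ell=2$ and $q$ odd, or with $\ell>2$ dividing $q^t-1$. For $2\le i\le t$ it provides regular fat linear sets of rank $ki$ whose fat points are those of $\PG(k-1,q)$. Qiu, Smaldore, Wang, Zanella and Zullo \cite{QSWZZ} placed these examples in a class of block products, again of rank $ki$, and related them to the Sidon spaces of Bachoc, Serra and Z\'emor \cite{BSZ}. Through this link, the work of Roth, Raviv and Tamo \cite{RRT} gives the weights $i\le t$ for all $q>2$, and the weights $i\le(n-2)/4$ for all $q$ and $n$. To our knowledge, no family with $n$ odd and unbounded has had $i>n/3$.

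We improve the result of \cite{SZZ} in two directions. The first is the weight. For $n=\ell t$ and every $k\ge2$ we obtain all weights $2\le i\le at$ in the following cases:
\begin{enumerate}
\item[(A)] $a=2$, $\ell=5$, and $q$ is odd;
\item[(B)] $a\le q+1$, and either $\ell\ge4a-1$, or $\ell=4a-2$ and $q>2$.
\end{enumerate}
Case (A) gives $i=2n/5$. Case (B) contains the parameters of \cite{SZZ} for $a=1$, and it gives $i=(n+t)/4$ for $\ell=4a-1$. For example, the results above yield $i\le5$ for $n=25$ and $i\le29$ for $n=121$. We obtain $i\le10$ (for $q$ odd) and $i\le33$.

The second direction is the rank. Let $k\ge2n$ if $kn$ is even, and $k\ge2n^2+6n$ otherwise. We prove that, for $n\ge4$, a regular fat linear set of weight $i$ and rank $\rho$ with fat points $\PG(k-1,q)$ exists \emph{if and only if} $\F_{q^n}$ contains a Sidon space of dimension $i$ and
\[
ki\le\rho\le kn/2 .
\]
So the rank can always be raised to the Blokhuis--Lavrauw bound, and no further.

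For arbitrary sets of fat points, \cite[Proposition 5.7]{SZZ} gives $\rho\le kni/(i+1)$ when $i<n$ and $\rho\le(k-1)n$. We show that $\rho<kn/2+n$ unless a cyclic $q$-Steiner system $S_q(2,i,n)$ exists, and that this exception is genuine.

We do not determine the largest possible weight when $n$ is odd, nor the highest ranks when $k$ is small.

\subsection{Organization of the paper}

Section~\ref{s:2} recalls the link with Sidon spaces. Cases (A) and (B) are treated in Section~\ref{s:3}. Section~\ref{s:4} deals with the rank, and the main results are collected in Theorem~\ref{t:main} and Corollary~\ref{c:main}. Steiner systems appear in Section~\ref{s:5}, and open problems in Section~\ref{s:6}.

\subsection{Notation}

We write $F=\F_{q^n}$ and $\Lambda=F\setminus\Fq$, where $n\ge2$. Subspaces, spans and dimensions are over $\Fq$ unless another field is named, and $U^s$ denotes the direct sum of $s$ copies of $U$.

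Let $V$ be a finite-dimensional $F$-space and $U$ a subspace of $V$. The linear set defined by $U$ is $L_U$. The weight of the point $Fv$ is the dimension of
\[
T(v)=\{x\in F: xv\in U\}.
\]
For $\lambda\in\Lambda$ put $U_\lambda=\{u\in U:\lambda u\in U\}$. Since $U\cap\lambda U=\lambda U_\lambda$, we have
\begin{equation}\label{e:codim}
\codim(U+\lambda U)=\dim V-2\dim U+\dim U_\lambda .
\end{equation}
Let $\delta(U)$ be the minimum of \eqref{e:codim} over $\lambda\in\Lambda$. The spaces $U_\lambda$ and $U+\lambda U$ depend only on $\la1,\lambda\ra$. We fix a set $\Lambda_0\subseteq\Lambda$ containing one $\lambda$ for each such span, so that
\[
|\Lambda_0|=(q^{n-1}-1)/(q-1)<q^{n-1}.
\]

\section{Regular fat linear sets and Sidon spaces}\label{s:2}

As in \cite{SZZ}, a regular fat linear set is required to have a point of weight one.

\begin{defn}
A regular fat linear set of $\PG(k-1,q^n)$ is \emph{subgeometric of weight $i$} if its fat points have weight $i$ and are exactly the $(q^k-1)/(q-1)$ points of $\PG(k-1,q)$.
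\end{defn}

\begin{defn}
A subspace $S$ of an integral domain containing $\Fq$ is a \emph{Sidon space} if $u_1u_2=u_3u_4\ne0$, with all $u_j\in S$, implies $u_1\in\Fq u_3\cup\Fq u_4$.
\end{defn}

Subspaces of Sidon spaces are Sidon spaces. A subspace $T$ of $F$ is a Sidon space if and only if $\dim T_\lambda\le1$ for all $\lambda\in\Lambda$ \cite[Lemma 34]{RRT}. The next fact is contained in \cite[Section 4]{QSWZZ}.

\begin{prop}\label{p:power}
If $T\subseteq F$ is a Sidon space of dimension $i\ge2$ and $k\ge2$, then $L_{T^k}$ is subgeometric of weight $i$.
\end{prop}
\begin{proof}
Scale a point $(\alpha_1:\ldots:\alpha_k)$ so that some coordinate is $1$. Its weight is the dimension of $\{x\in T:\alpha_jx\in T\text{ for all }j\}$. This is $i$ if all $\alpha_j$ lie in $\Fq$, and at most one otherwise. For independent $x,y\in T$, the point $(x:y:0:\ldots:0)$ has weight one.
\end{proof}

\begin{lem}\label{l:gap}
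If $n\ge4$ and $T\subseteq F$ is a Sidon space of dimension $i\ge2$, then $T_\lambda=0$ for some $\lambda\in\Lambda$. In particular $2i\le n$.
\end{lem}
\begin{proof}
Otherwise every $T_\lambda$ has dimension one. Counting the independent pairs of $T$ according to their ratio, and dividing by $q$, gives
\[
(q^i-1)(q^{i-1}-1)=(q-1)(q^{n-1}-1).
\]
For $i=2$ this forces $n=3$. For $i\ge3$ it fails modulo $q^2$.
\end{proof}

\subsection{Known examples}

The Sidon spaces behind \cite{SZZ} have the form $\{x+\gamma x^{q^s}:x\in\F_{q^t}\}$, which goes back to \cite{RRT}. A greedy argument in \cite{RRT} gives dimension $\lfloor(n-2)/4\rfloor$ in every $F$ with $n\ge6$. Zhang and Ge \cite{ZG} constructed Sidon spaces in sums of more than two multiplicative cosets of a subfield; see \cite{CPSZ} for an overview. As far as we know, dimension $2t$ in $\F_{q^{7t}}$ is due to them, and we claim no novelty for the parameters in (B) with $a\le2$.

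\section{Examples of large weight}\label{s:3}

In this section $n=\ell t$ and $K=\F_{q^t}$. Both constructions start from a Sidon space of polynomials. The Frobenius map imposes $\Fq$-linear relations on the coefficients of the products. Because of these relations, we can evaluate in a field too small to separate arbitrary polynomials of the same degree.

\begin{lem}\label{l:spec}
Let $S$ be a Sidon space in a polynomial ring over $K$, and let $\varphi$ be evaluation at a point with coordinates in $F$. Suppose that $\varphi$ annihilates no nonzero polynomial $u_1u_2-u_3u_4$ with all $u_j\in S$. Then $\varphi(S)$ is a Sidon space of the same dimension as $S$.
\end{lem}
\begin{proof}
Taking $u_1=u_2$ and $u_3=0$ shows that $\varphi$ is injective on $S$. Every equation between two products in $\varphi(S)$ lifts to $S$.
\end{proof}

The degree of a rational function is the larger of the degrees of its numerator and denominator in lowest terms.

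\subsection{A construction in $\F_{q^{5t}}$}

\begin{thm}\label{t:five}
Let $q$ be odd and $n=5t$. Let $z\in F\setminus K$, and let $-b$ be a nonsquare in $K$. Then, for some $\eps\in K$,
\[
T=\{x+yz+(by^q+\eps x^q)z^2+x^qz^3:x,y\in K\}
\]
is a Sidon space of dimension $2t$.
\end{thm}
\begin{proof}
For $\eps\in K$ let
\[
S=\{x+yZ+(by^q+\eps x^q)Z^2+x^qZ^3:x,y\in K\}\subseteq K[Z].
\]
A nonzero element of $S$ is of \emph{type I} if $x\ne0$. It then has degree three and a nonzero constant term. Otherwise it is of \emph{type II} and equals $Z(y+by^qZ)$.

\smallskip\noindent
1) \emph{If $u,u'\in S$ are of type I and $u/u'$ has degree at most one, then $u/u'\in\Fq$.}

The function $u/u'$ is finite and nonzero at $0$ and at $\infty$. Hence
\[
(1+sZ)u=\alpha(1+rZ)u'
\]
for some $\alpha,r,s\in K^*$. Let $(x,y)$ and $(x',y')$ be the parameters of $u$ and $u'$. The coefficients of $Z^0$ and $Z^4$ give $x=\alpha x'$ and $sx^q=\alpha rx'^q$, so $r=s\alpha^{q-1}$. Dividing the coefficients of $Z$ by $x=\alpha x'$, and those of $Z^3$ by $sx^q=\alpha rx'^q$, we get
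\[
\frac yx+s=\frac{y'}{x'}+r,\qquad
\frac1s+b\Big(\frac yx\Big)^q+\eps=\frac1r+b\Big(\frac{y'}{x'}\Big)^q+\eps .
\]
Thus $b(r-s)^q=-(r-s)/(rs)$. If $r\ne s$, then
\[
-b^{-1}=(r-s)^{q-1}s^2\alpha^{q-1},
\]
which is a square because $q$ is odd. This contradicts the choice of $b$. So $r=s$, whence $\alpha^{q-1}=1$ and $u/u'=\alpha\in\Fq$.

\smallskip\noindent
2) \emph{$S$ is a Sidon space.}

Let $u_1u_2=u_3u_4\ne0$. By the order of vanishing at $Z=0$, the two sides have the same number of factors of type II.

Suppose that there are none. Write $u_1=gf$ and $u_3=gf'$ with $f,f'$ coprime. Then $f$ divides $u_4$, say $u_4=fh$. The quotients $u_1/u_3=f/f'$ and $u_1/u_4=g/h$ have degrees at most $\deg f$ and $\deg g$. As $\deg f+\deg g=3$, step 1 applies to one of them.

Suppose that there is one on each side, say $u_1$ and $u_3$. Then $u_4/u_2=u_1/u_3$ has degree at most one, and step 1 applies to $u_4/u_2$.

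If all four factors are of type II, comparing roots gives $y_1^{q-1}=y_j^{q-1}$ for $j=3$ or $j=4$. Then $u_1/u_j\in\Fq$.

\smallskip\noindent
3) \emph{Choice of $\eps$.}

A product $P=\sum_{j=0}^6P_jZ^j$ of two elements of $S$ satisfies
\begin{equation}\label{e:rel}
P_6=P_0^q,\qquad P_5=bP_1^q+2\eps P_0^q .
\end{equation}
These relations are $\Fq$-linear, so they also hold for differences of products. Let $p$ be the minimal polynomial of $z$ over $K$; it has degree five. A nonzero $P$ of degree at most six with $P(z)=0$ has the form $p\cdot(c_0+c_1Z)$. The first relation in \eqref{e:rel} says that $c_1=(p(0)c_0)^q$. It follows that $P$ is determined by $c_0$, and that $c_0\ne0$. Since $P_0=p(0)c_0\neq0$, the second relation then determines $\eps$.

Hence there are at most $|K|-1$ values of $\eps$ for which a nonzero solution of \eqref{e:rel} vanishes at $z$. For any other $\eps$, Lemma~\ref{l:spec} applies.
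\end{proof}

\subsection{A construction in $\F_{q^{\ell t}}$, $\ell\ge4a-2$}

We now let the element $x$ in the construction $x+\gamma x^q$ of \cite{RRT} be a binary form. The Frobenius map has to be twisted so that it fixes no nonconstant function of small degree.

\begin{lem}\label{l:sigma}
There is a degree-preserving $\Fq$-algebra automorphism $\sigma$ of $K[X,Y]$ such that every $\sigma$-fixed element of $K(X/Y)$ of degree at most $q$ lies in $\Fq$.
\end{lem}
\begin{proof}
Take $g\in\GL(2,q)$ of order $q^2-1$, so that $C=\Fq[g]$ is a field. The $C$-algebra $K[g]\cong C\otimes_{\Fq}K$ is a product of finite fields, so its norm map is onto $C$. Hence there is an invertible $h\in K[g]$ with
\[
h\,h^{(q)}\cdots h^{(q^{t-1})}=g,
\]
where the powers in brackets are taken entrywise. Let $\sigma$ act on $K$ by $x\mapsto x^q$, and on the coefficient vectors of linear forms by $v\mapsto hv^{(q)}$.

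Then $\sigma^t$ is the $K$-linear substitution $g$, which has order $q+1$ on $K(X/Y)$. A nonconstant $\sigma$-fixed function $f$ therefore has degree $[K(X/Y):K(f)]\ge q+1$. A constant one lies in $\Fq$.
\end{proof}

\begin{thm}\label{t:general}
Let $1\le a\le q+1$. Assume that $\ell\ge4a-1$, or that $\ell=4a-2$ and $q>2$. Then $\F_{q^{\ell t}}$ contains a Sidon space of dimension $at$.
\end{thm}
\begin{proof}
Let $\mathcal H_d$ be the space of forms of degree $d$ in $K[X,Y]$. For $u\in\mathcal H_{a-1}$ put $\hat u=u+u^\sigma\Gamma$, where $\Gamma$ is a new variable. These polynomials form a space $S$ of dimension $at$.

Suppose that $\hat u_1\hat u_2=\hat u_3\hat u_4\ne0$. Comparing roots in $\Gamma$ gives $u_1/u_1^\sigma=u_j/u_j^\sigma$ for $j=3$ or $j=4$. Then $u_1/u_j$ is $\sigma$-fixed and has degree at most $a-1\le q$, so it lies in $\Fq$. Thus $S$ is a Sidon space.

Every difference of two products from $S$ has the form
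\[
P+R\,\Gamma+P^\sigma\Gamma^2,\qquad P,R\in\mathcal H_{2a-2}.
\]
Choose $z$ with $F=K(z)$. Since $2a-2<\ell$, evaluation at $(X,Y)=(z,1)$ is injective on $\mathcal H_{2a-2}$. Each pair $(P,R)\ne(0,0)$ therefore gives a nonzero polynomial in $\Gamma$ with at most two roots, and its $\Fq^*$-multiples give the same roots. The total number of roots is at most
\[
2\,\frac{q^{(4a-2)t}-1}{q-1}<q^{\ell t}.
\]
Choose $\gamma\in F$ which is not one of them, and apply Lemma~\ref{l:spec} at the point $(z,1,\gamma)$.
\end{proof}

\section{The rank of a subgeometric linear set}\label{s:4}

\subsection{Clean extensions}

\begin{defn}
A subspace $U'\supseteq U$ of $V$ is a \emph{clean extension} of $U$ if $U'_\lambda=U_\lambda$ for all $\lambda\in\Lambda$, or equivalently for all $\lambda\in\Lambda_0$.
\end{defn}

A nonzero vector of $U$ lies on a point of weight greater than one exactly when it belongs to some $U_\lambda$. So a clean extension has the same points of weight greater than one as $U$, with the same weights. In particular, a clean extension of a subgeometric set is subgeometric. Direct sums of clean extensions are clean, and so are all subspaces between $U$ and a clean extension of $U$.

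Formula \eqref{e:codim} gives the following criterion.
\begin{quote}
$(\star)$ If $y_1,\lambda y_1,\ldots,y_d,\lambda y_d$ are independent modulo $U+\lambda U$ for every $\lambda\in\Lambda_0$, then $U+\la y_1,\ldots,y_d\ra$ is a clean extension of dimension $\dim U+d$.
\end{quote}
The first result holds for every $k$. It adapts the counting argument of \cite{BL} for scattered subspaces.

\begin{prop}\label{p:greedy}
A subspace $U$ of $F^k$ has a clean extension of each dimension $\rho$ with $\dim U\le\rho\le(k-1)n/2+1$.
\end{prop}
\begin{proof}
It suffices to add one vector when $2\dim U\le(k-1)n$. In that case the spaces $U+\lambda U$ have codimension at least $n$, and there are fewer than $q^{n-1}$ of them. Choose $y$ outside their union. If $\mu\in\la1,\lambda\ra\setminus\Fq$, then $U+\lambda U=U+\mu U$. This space does not contain $\mu y$, because $y\notin U+\mu^{-1}U$. Hence $(\star)$ applies to $y$.
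\end{proof}

\subsection{Case 1: $kn$ is even}

To go further we extend scalars to an auxiliary field, a device that Giannoni and Neri \cite{GN} use to construct $h$-scattered subspaces. For $E=\F_{q^s}$ we identify $V^s$ with $V\otimes_{\Fq}E$, where $F$ acts on the first factor and $E$ on the second. Then $U^s=U\otimes E$ and $(U^s)_\lambda=U_\lambda\otimes E$.

\begin{lem}\label{l:aux}
If $s\ge n$ and $0\le2d\le\delta(U)$, then $U^s$ has an $E$-linear clean extension in $V^s$ of dimension $s(\dim U+d)$.
\end{lem}
\begin{proof}
Fix $\lambda\in\Lambda_0$, and let $H$ be a subspace of $V$ of codimension at least two. The vectors $y$ for which $y,\lambda y$ are dependent modulo $H$ lie in the $q+1$ subspaces $\mu^{-1}H$, with $0\ne\mu\in\la1,\lambda\ra$. These do not cover $V$, since $q+1<q^2$. Applying this $d$ times, we find $y_1,\ldots,y_d\in V$ such that $y_1,\lambda y_1,\ldots,y_d,\lambda y_d$ are independent modulo $U+\lambda U$.

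Now regard the $\Fq$-coordinates of the $y_j$ as variables, and form the matrix of these $2d$ vectors in $V/(U+\lambda U)$. We have just seen that one of its $2d\times2d$ minors, say $D_\lambda$, is a nonzero polynomial over $\Fq$. It has degree at most two in each variable.

The product of the $D_\lambda$ over $\Lambda_0$ has degree at most $2|\Lambda_0|<q^s$ in each variable, so it takes a nonzero value at some point over $E$. This gives $y_1,\ldots,y_d\in V\otimes E$ such that, for all $\lambda\in\Lambda_0$, the vectors $y_j,\lambda y_j$ are $E$-independent modulo $(U+\lambda U)\otimes E$. Apply $(\star)$ to an $\Fq$-basis of $Ey_1+\cdots+Ey_d$.
\end{proof}

\begin{prop}\label{p:even}
Let $T\subseteq F$ have dimension $i\le n/2$. If $kn$ is even and $k\ge2n$, then $T^k$ has a clean extension of dimension $kn/2$.
\end{prop}
\begin{proof}
By \eqref{e:codim}, $\delta(T)\ge n-2i$. If $n$ is even, apply Lemma~\ref{l:aux} to $T$ with $s=k$ and $d=n/2-i$. If $k$ is even, apply it to $T\oplus T$ with $s=k/2$ and $d=n-2i$.
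\end{proof}

\subsection{Case 2: $kn$ is odd}

For odd $n$, Lemma~\ref{l:aux} applied to $T$ falls short of $kn/2$ by $s/2$. We correct this by combining auxiliary fields of degrees $n$ and $n+1$. They are linked through the subspace
\[
W=\{(x,x^q+x^{q^{n-1}}):x\in F\}\subseteq F^2,
\]
which is defined by a non-scattered Lunardon--Polverino polynomial (see \cite{BMZZ}).

\begin{lem}\label{l:W}
If $n$ is odd, then $\dim W_\lambda=\codim(W+\lambda W)=1$ for all $\lambda\in\Lambda$.
\end{lem}
\begin{proof}
Put $\eta=\lambda^q-\lambda\ne0$. The vector of $W$ with first coordinate $x\ne0$ lies in $W_\lambda$ if and only if $\eta x^q=(\eta x)^{q^{n-1}}$, that is, $x^{q^2-1}=\eta^{1-q}$. Since $\gcd(q^2-1,q^n-1)=q-1$, there are exactly $q-1$ such $x$. The codimension follows from \eqref{e:codim}.
\end{proof}

\begin{prop}\label{p:odd}
Let $T\subseteq F$ have dimension $i\le n/2$. If $kn$ is odd and $k\ge2n^2+6n$, then $T^k$ has a clean extension of dimension $(kn-1)/2$.
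\end{prop}
\begin{proof}
Put $m=n-2i$, a positive odd integer, and $E=\F_{q^{n+1}}$.

\smallskip\noindent
1) \emph{In $F^{n+1}\oplus F^{2n+2}\oplus F^n$, the subspace $T^{n+1}\oplus0\oplus T^n$ has a clean extension $M$ of dimension $((4n+3)n-1)/2$.}

Apply Lemma~\ref{l:aux} to $T$ with $s=n+1$ and $d=(m-1)/2$. This gives an $E$-linear clean extension $A\subseteq F\otimes E$ of $T^{n+1}$, of dimension $(n+1)(n-1)/2$. Each $A+\lambda A$ is a proper $E$-subspace of $F\otimes E$.

For $\lambda\in\Lambda_0$ let $w_\lambda$ span $W_\lambda$. We choose an $E$-linear map $\theta:W\otimes E\to F\otimes E$ with
\begin{equation}\label{e:theta}
\theta(\lambda w_\lambda)-\lambda\theta(w_\lambda)\notin A+\lambda A\qquad\text{for all }\lambda\in\Lambda_0 .
\end{equation}
Such a map exists. Indeed, $w_\lambda$ and $\lambda w_\lambda$ are $E$-independent in $W\otimes E$, so each $\lambda$ excludes a proper $E$-subspace of maps, and $|\Lambda_0|<|E|$.

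By Lemma~\ref{l:W}, $\delta(W\oplus T)\ge m+1$. Apply Lemma~\ref{l:aux} to $W\oplus T$ with $s=n$ and $d=(m+1)/2$, and take the direct sum with one more copy of $W$. This gives a clean extension $B\subseteq F^{2n+2}\oplus F^n$ of $W^{n+1}\oplus T^n$, of dimension $n(3n+1)/2+n$. Identify $W^{n+1}$ with $W\otimes E$, and extend $\theta$ to an $\Fq$-linear map $B\to F\otimes E$ that vanishes on $T^n$. Define
\[
M=\{(x+\theta(y),y):x\in A,\ y\in B\}.
\]
This space contains $T^{n+1}\oplus0\oplus T^n$, and $\dim M=\dim A+\dim B$ has the stated value.

Let $\lambda\in\Lambda_0$ and $(x+\theta(y),y)\in M_\lambda$. Then $y\in B_\lambda$, so $y=(ew_\lambda,u)$ with $e\in E$ and $u\in(T_\lambda)^n$. Moreover $\lambda(x+\theta(y))-\theta(\lambda y)\in A$. Since $\theta$ annihilates $u$ and $\lambda u$, we get
\[
e\big(\theta(\lambda w_\lambda)-\lambda\theta(w_\lambda)\big)\in A+\lambda A .
\]
By \eqref{e:theta}, $e=0$. Hence $\theta(y)=\theta(\lambda y)=0$ and $x\in A_\lambda=(T_\lambda)^{n+1}$. This proves that $M$ is clean.

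\smallskip\noindent
2) \emph{The assertion holds for $k_1=2n^2+4n+1$.}

We must absorb the middle summand $F^{2n+2}$, which carries no copy of $T$. Let $\beta_1,\ldots,\beta_n$ be a basis of $F$, and put $Z=F\cdot(\beta_1,\ldots,\beta_n)\subseteq F^n$. As $T+\lambda T\ne F$, we have $Z\cap(T+\lambda T)^n=0$. Therefore $G=T^n\oplus Z\subseteq F^n$ satisfies
\[
G_\lambda=(T_\lambda)^n\oplus Z,\qquad \delta(G)\ge n^2-2in-n=n(m-1).
\]
Put $s=2n+2$. By Lemma~\ref{l:aux}, $G^s$ has a clean extension $G^s\oplus Y$ with $\dim Y=sn(m-1)/2$. Let $C=T^{ns}\oplus Y$, so that $G^s\oplus Y=C\oplus Z^s$.

Identify the middle summand $F^{2n+2}$ of step 1 with $Z^s$, as an $F$-space. Then
\[
M\subseteq F^{2n+1}\oplus Z^s\subseteq F^{2n+1}\oplus F^{ns}=F^{k_1}.
\]
The sum $U=M\oplus C$ is direct and contains $T^{k_1}$. Its dimension is
\[
\frac{(2n+1+s)n-1}2+\frac{ns(n-1)}2=\frac{k_1n-1}2 .
\]
Suppose that $\lambda(v+c)=v'+c'$ with $v,v'\in M$ and $c,c'\in C$. Then $\lambda c-c'=v'-\lambda v$ lies in $Z^s$. So
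\[
c\in(C\oplus Z^s)_\lambda=(T_\lambda)^{ns}\oplus Z^s .
\]
Since $C\cap Z^s=0$, it follows first that $c\in(T_\lambda)^{ns}$, and then that $\lambda c=c'$. Hence $\lambda v=v'$, and $v\in M_\lambda=(T_\lambda)^{2n+1}$. Thus $U$ is a clean extension of $T^{k_1}$.

\smallskip\noindent
3) For $k$ as in the statement, $k-k_1$ is even and at least $2n$. Take the direct sum of $U$ and the clean extension of $T^{k-k_1}$ given by Proposition~\ref{p:even}.
\end{proof}

\subsection{The converse}

The following lemma rests on a hyperplane count familiar from the theory of vector space partitions.

\begin{lem}\label{l:rigid}
Let $U$ and $X$ be subspaces of $V$ with $\dim X\ge2n$. If the spaces $T(v)=\{x\in F:xv\in U\}$, for $0\ne v\in X$, all have the same dimension, then they coincide.
\end{lem}
\begin{proof}
For $x\in F$ let $X_x=\{v\in X:xv\in U\}$. Put $\mathcal P=\{x\in F:X_x\ne X\}$ and $N=|\mathcal P|<q^n$. Every $T(v)$ contains $F\setminus\mathcal P$. Hence each nonzero $v\in X$ lies in $X_x$ for the same number $e$ of elements $x\in\mathcal P$. If $e=0$, then $T(v)=F\setminus\mathcal P$ and we are done.

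Suppose that $e\ge1$, and let $H$ be a hyperplane of $X$. Summing over $x\in\mathcal P$,
\[
\sum|X_x|=N+e(|X|-1),\qquad\sum|X_x\cap H|=N+e(|H|-1),
\]
and so
\[
\sum\big(q|X_x\cap H|-|X_x|\big)=(q-1)(N-e).
\]
The summand is $(q-1)|X_x|$ if $X_x\subseteq H$, and zero otherwise. Each $X_x$ with $x\in\mathcal P$ lies in some hyperplane, so it has at most $N$ elements. These $N$ spaces cover $X$, which gives $|X|\le N^2<q^{2n}$, a contradiction.
\end{proof}

\begin{prop}\label{p:converse}
Let $n\ge4$ and $k\ge2n$. If $L_U\subseteq\PG(k-1,q^n)$ is subgeometric of weight $i$, then $U$ is a clean extension of $T^k$ for a Sidon space $T$ of dimension $i$, and $ki\le\dim U\le kn/2$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:rigid} with $X=\F_q^k$, the spaces $T(v)$ for $0\ne v\in\F_q^k$ all equal one space $T$ of dimension $i$. Hence $T^k\subseteq U$. For $\lambda\in\Lambda$ the point $(1:\lambda:0:\ldots:0)$ is not fat, so $\dim T_\lambda\le1$ and $T$ is a Sidon space.

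The vectors of $U$ on fat points all belong to $T^k$, so $U_\lambda=(T_\lambda)^k$. By Lemma~\ref{l:gap}, some $U_\lambda$ is zero. Now \eqref{e:codim} gives $2\dim U\le kn$.
\end{proof}

\subsection{Summary}

\begin{thm}\label{t:main}
Let $n\ge4$ and $i\ge2$. Assume that $k\ge2n$ if $kn$ is even, and that $k\ge2n^2+6n$ if $kn$ is odd. Then $\PG(k-1,q^n)$ contains a subgeometric linear set of weight $i$ and rank $\rho$ if and only if $\F_{q^n}$ contains a Sidon space of dimension $i$ and $ki\le\rho\le kn/2$.
\end{thm}
\begin{proof}
Necessity is Proposition~\ref{p:converse}. Conversely, let $T$ be a Sidon space of dimension $i$. Then $2i\le n$ by Lemma~\ref{l:gap}. By Propositions~\ref{p:even} and~\ref{p:odd}, $T^k$ has a clean extension of dimension $\lfloor kn/2\rfloor$, and hence clean extensions of all intermediate dimensions. They are subgeometric by Proposition~\ref{p:power}.
\end{proof}

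Combining this with Theorems~\ref{t:five} and~\ref{t:general} and Propositions~\ref{p:power} and~\ref{p:greedy}, we obtain the announced extension of \cite[Theorems 3.2 and 3.9]{SZZ}.

\begin{cor}\label{c:main}
Let $n=\ell t$, let $a$ satisfy {\rm(A)} or {\rm(B)}, and let $2\le i\le at$. For every $k\ge2$, the space $\PG(k-1,q^n)$ contains $((q^k-1)/(q-1),i)$-regular fat linear sets with fat points $\PG(k-1,q)$, of every rank $\rho$ with
\[
ki\le\rho\le\max\{ki,\ (k-1)n/2+1\}.
\]
If $k$ is as in Theorem~\ref{t:main}, the ranks of such sets are exactly $ki,ki+1,\ldots,\lfloor kn/2\rfloor$.
\end{cor}

By \cite[Proposition 5.6]{SZZ}, the sets of maximum rank give $[\lceil kn/2\rceil,k,n-i]_{q^n/q}$ rank-metric codes with nonzero weights $n-i$, $n-1$ and $n$.

\section{Ranks beyond $kn/2$}\label{s:5}

We now allow arbitrary sets of fat points. A \emph{cyclic $q$-Steiner system} $S_q(2,i,n)$ is a set of $i$-dimensional subspaces of $F$, called blocks, which is closed under multiplication by $F^*$ and such that every two-dimensional subspace lies in exactly one block.

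\begin{thm}\label{t:steiner}
Let $2\le i<n$.
\begin{enumerate}
\item[$(i)$] If $\PG(k-1,q^n)$ contains an $(r,i)$-regular fat linear set of rank at least $kn/2+n$, then a cyclic $S_q(2,i,n)$ exists.
\item[$(ii)$] Suppose that there is a cyclic $S_q(2,i,n)$ with $b$ orbits of blocks. Then, for every $s\ge n$ and $k=2bs$, the space $\PG(k-1,q^n)$ contains an $(r,i)$-regular fat linear set, for some $r>0$, of rank at least $kn/2+s$.
\end{enumerate}
\end{thm}
\begin{proof}
$(i)$ Let $U$ define the linear set. For a two-dimensional subspace $A=\alpha\la1,\lambda\ra$ of $F$, put
\[
X_A=\{v\in F^k:Av\subseteq U\}=\alpha^{-1}U_\lambda .
\]
By \eqref{e:codim}, $\dim X_A\ge2n$. For $0\ne v\in X_A$, the space $T(v)$ contains $A$, so it has dimension $i$. By Lemma~\ref{l:rigid} it is a space $B_A$ which does not depend on $v$.

Since $X_{\alpha A}=\alpha^{-1}X_A$, we have $B_{\alpha A}=\alpha B_A$. If $A'\subseteq B_A$ is two-dimensional, then $X_A\subseteq X_{A'}$, and so $B_{A'}=B_A$. Thus the spaces $B_A$ form a cyclic $S_q(2,i,n)$.

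$(ii)$ Let $T_1,\ldots,T_b$ represent the orbits, and put $U=(T_1\oplus\cdots\oplus T_b)^2\subseteq F^{2b}$. The weight of a point with respect to $U^s$ is the dimension of an intersection of blocks, so it is $0$, $1$ or $i$. The coordinate points have weight $i$. Take two distinct blocks $x^{-1}T_j$ and $y^{-1}T_h$ containing $1$. Placing $x$ and $y$ in two distinct coordinates belonging to $T_j$ and $T_h$ gives a point of weight one. Hence $L_{U^s}$ is regular fat.

Every $\la1,\lambda\ra$ lies in some block $x^{-1}T_j$, and then $x\in(T_j)_\lambda$. So $\dim U_\lambda\ge2$ for all $\lambda$, and $\delta(U)\ge2(bn+1-\dim U)$. By Lemma~\ref{l:aux}, $U^s$ has a clean extension of dimension at least $s(bn+1)=kn/2+s$.
\end{proof}

The blocks containing $1$ induce a spread of $F/\Fq$ by $(i-1)$-dimensional subspaces, so $i-1$ must divide $n-1$.

\begin{cor}
If $2\le i<n$ and $i-1$ does not divide $n-1$, then every $(r,i)$-regular fat linear set of $\PG(k-1,q^n)$ has rank less than $kn/2+n$.
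\end{cor}

On the other hand, Braun, Etzion, \"Osterg\aa rd, Vardy and Wassermann \cite{BEOVW} found a cyclic $S_2(2,3,13)$, which has $b=195$. It yields $(r,3)$-regular fat linear sets in $\PG(k-1,2^{13})$ of rank at least $13k/2+k/390$, for infinitely many $k$.

\section{Conclusions}\label{s:6}

For large $k$, Theorem~\ref{t:main} settles the possible ranks of subgeometric linear sets and reduces the possible weights to the existence of Sidon spaces. Section~\ref{s:3} gives larger Sidon spaces for many composite $n$. For prime $n$ it does not improve the leading term $n/4$ of \cite{RRT}, and the proof of Theorem~\ref{t:five} depends on the existence of nonsquares.

\begin{problem}
Determine the largest dimension of a Sidon space in $\F_{q^n}$ for odd $n$. In particular, is dimension $2t$ attained in $\F_{q^{5t}}$ for even $q$ and all odd $t$?
\end{problem}

\begin{problem}
For $k$ below the bounds of Theorem~\ref{t:main}, decide which ranks above $\max\{ki,(k-1)n/2+1\}$ occur for subgeometric linear sets of weight $i$.
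\end{problem}

\begin{thebibliography}{99}

\bibitem{BSZ} C. Bachoc, O. Serra, G. Z\'emor, An analogue of Vosper's theorem for extension fields, \emph{Math. Proc. Cambridge Philos. Soc.} 163 (2017), 423--452.

\bibitem{BMZZ} D. Bartoli, G. Micheli, G. Zini, F. Zullo, $r$-fat linearized polynomials over finite fields, \emph{J. Combin. Theory Ser. A} 189 (2022), 105609.

\bibitem{BL} A. Blokhuis, M. Lavrauw, Scattered spaces with respect to a spread in $\PG(n,q)$, \emph{Geom. Dedicata} 81 (2000), 231--243.

\bibitem{BEOVW} M. Braun, T. Etzion, P. R. J. \"Osterg\aa rd, A. Vardy, A. Wassermann, Existence of $q$-analogs of Steiner systems, \emph{Forum Math. Pi} 4 (2016), e7.

\bibitem{CPSZ} C. Castello, O. Polverino, P. Santonastaso, F. Zullo, Constructions and equivalence of Sidon spaces, arXiv:2303.17306.

\bibitem{GN} A. Giannoni, A. Neri, A probabilistic construction of maximum $h$-scattered subspaces, arXiv:2610.32737.

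\bibitem{QSWZZ} Y. Qiu, V. Smaldore, Z. Wang, C. Zanella, F. Zullo, Construction of regular fat linear sets and non-representable $q$-matroids, arXiv:2610.17055.

\bibitem{RRT} R. M. Roth, N. Raviv, I. Tamo, Construction of Sidon spaces with applications to coding, \emph{IEEE Trans. Inform. Theory} 64 (2018), 4412--4422.

\bibitem{SZZ} V. Smaldore, C. Zanella, F. Zullo, Regular fat linear sets, arXiv preprint, November 2025.

\bibitem{ZG} T. Zhang, G. Ge, New constructions of Sidon spaces, \emph{J. Algebraic Combin.} 55 (2022), 781--794.

\end{thebibliography}

\end{document}
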